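\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{ex}[dfn]{Example}

\def\proof{\par\medskip\noindent{\it Proof: }}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\eps{\epsilon}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\si{\sigma}
\def\D{\partial}

\begin{document}
\title{A short construction of nonpositively curved metrics on Haken 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof of Leeb's theorem that a Haken manifold bounded by tori
and Klein bottles carries a smooth metric of nonpositive curvature as soon as
it has a boundary component or an atoroidal piece.
We collapse the cusps of all pieces and then add a small multiple of a flat
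metric.
One formula does this for hyperbolic and Seifert pieces alike, and the flat
metrics are found by making $2\times2$ matrices positive definite one after
another.
Orientability is not assumed.

\section{Introduction}

A compact surface of nonpositive Euler characteristic has a flat or hyperbolic
metric with geodesic boundary.
In dimension 3, locally homogeneous metrics are in general available only
after cutting.
A Haken manifold whose boundary has zero Euler characteristic splits along
tori and Klein bottles into Seifert and atoroidal components
\cite{JacoShalen,Johannson}.
If the splitting is non-trivial, each component is modelled on $\R^3$,
$\H^2\times\R$ or $\H^3$ \cite{Scott,Thurston}.
These geometries are nonpositively curved, but the gluing maps need not
respect them.
This raises the

\medskip\noindent
{\bf Question:}
{\em When can the components be reassembled without creating positive
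curvature?}

\medskip\noindent
Leeb showed that only closed graph-manifolds can be obstructed
\cite[Theorems 3.2 and 3.3]{Leeb}.
Our aim is a simpler proof of his result:

\medskip\noindent
{\bf Theorem \ref{main}}
{\em
Let $M$ be a Haken manifold with $\chi(\D M)=0$.
If $\D M\neq\emptyset$, or if the canonical decomposition of $M$ has an
atoroidal component, then $M$ carries a smooth metric of nonpositive sectional
curvature which is a flat product near the boundary.}

\medskip\noindent
We also recover his addendum on the lengths of boundary loops.

The proof in \cite{Leeb} extends flat boundary metrics over the two kinds of
components by different methods.
A hyperbolic cusp is first deformed slowly to the required conformal type and
then flattened.
On a Seifert component one finds a hyperbolic structure on the base orbifold
with prescribed boundary lengths, and one builds a representation into
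$Isom(\R)$ from a presentation of the fundamental group.
Graph-manifolds are then assembled by an induction which readjusts the metrics
already constructed, and the atoroidal components are attached afterwards.
Zou \cite{Zou} gives a detailed account of the Seifert case, and Tshishiku and
Zou \cite{TZ} carry the same scheme over to orientable orbifolds.

Our proof rests on the remark that one need not {\em deform} the cross-section
of a cusp into a prescribed flat metric $h$.
It is enough to {\em add} $h$.
If $q$ is a constant positive semidefinite form and $\psi\geq0$ is convex,
then
\[ dt^2+\psi(t)^2q+\eps h \]
has nonpositive curvature, however $q$ and $h$ are related.
Where $\psi=e^{-t}$ and $t$ is bounded, this is a small perturbation of a
cusp, and where $\psi=0$ it is a cylinder over $\eps h$.
Since $q$ may have rank one, the remark applies to Seifert components too.
It replaces both the conformal interpolation and the Teichm\"uller theory of
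the base orbifolds.
What is left is to choose a closed 1-form on each Seifert component.
No choice is revised later, no group presentations occur, and the two cases of
the theorem are proved together.

The other ideas are not new.
Flattening cusps by convex warping functions goes back to Heintze
\cite{Heintze} and Gromov \cite{Gromov}; cusps with prescribed cross-section
appear in \cite{Leeb} and \cite{AF}.
The observation that one free boundary surface makes a Seifert component
flexible, and the resulting order in which to treat the components, are
Leeb's.
Our Lemmata \ref{forms} and \ref{matching} are linear versions of these two
steps of his.
The compatibility conditions which they solve were expressed by cohomology
classes in \cite[section 2]{BuyaloSvetlov} and \cite{TZ}, and averaging over
finite covers is used in this context in \cite{Zou,TZ}.
We use no result of these papers.

\medskip
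Section \ref{reduction} lists the standard facts from geometrisation which we
quote.
Closed forms are constructed in section \ref{Seifert} and metrics in section
\ref{cusps}.
In section \ref{existence} we match the boundary metrics and deduce the
theorem.
Section \ref{closed}, which is independent of the rest, recalls why the
hypothesis cannot be dropped.

\section{Metrics on the geometric components}

\subsection{Reduction to a gluing involution}
\label{reduction}

A {\em Haken manifold} is here a compact, connected, irreducible and
aspherical 3-manifold, orientable or not, which contains a closed two-sided
incompressible surface with infinite fundamental group.
Let $M$ be as in Theorem \ref{main}.
Its boundary consists of tori and Klein bottles.
They are incompressible, because $M$ is not a solid torus or solid Klein
bottle.
Seifert fibrations are understood as in \cite{Scott}, so that fibered solid
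Klein bottles are allowed, and the word {\em atoroidal} is reserved for
components which are not Seifert.
We quote the following facts; see \cite{Bonahon} for a survey of (a)--(c).

\begin{itemize}
\item[(a)]
$M$ can be cut along finitely many disjoint two-sided incompressible tori and
Klein bottles into Seifert and atoroidal components
\cite{JacoShalen,Johannson}.
A minimal such family of surfaces gives the {\em canonical decomposition}.
\item[(b)]
An atoroidal component is a complete hyperbolic manifold of finite volume with
its cusps truncated \cite{Thurston}.
\item[(c)]
A Seifert component with non-empty boundary is either an interval bundle over
a torus or Klein bottle, or a finite volume quotient of $\H^2\times\R$ with its
cusps truncated.
In the second case the lines $\{p\}\times\R$ cover the fibers, and the deck
group projects to a lattice $\Ga\subset Isom(\H^2)$ \cite{Scott,Bonahon}.
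\item[(d)]
A diffeomorphism between closed flat surfaces is isotopic to an affine map, and
a homotopically non-trivial simple loop on such a surface is isotopic to a
geodesic, cf.\ \cite{Epstein}.
\end{itemize}

The hypothesis on $M$ ensures that every Seifert component has boundary.
Let $X$ be a component other than an interval bundle.
We choose disjoint closed cusp neighborhoods $T\times[0,\infty)$ and truncate
them at $t=3$.
Each boundary surface $T$ is then flat and has a {\em collar} $T\times[0,3]$.
A tensor on the collar is called {\em constant} if it is the pull-back of a
parallel tensor on $T$, and we use the same letter for both.

Let $Q_0$ be the hyperbolic metric if $X$ is atoroidal, and the pull-back of
the metric of $\H^2$ if $X$ is Seifert.
On each collar,
\begin{equation}
\label{cusp}
Q_0=dt^2+e^{-2t}q
\end{equation}
with a constant quadratic form $q$.
In the atoroidal case $q$ is positive definite.
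In the Seifert case $q=dx^2$, where $x$ is the horocyclic coordinate.
Its kernel on $T$ is spanned by the {\em fiber field} $V=\D/\D z$, where $z$ is
the coordinate on $\R$.
The field $V$ is defined on $X$ locally up to sign.

An interval bundle as in (c) is a flat product $T\times[-1,1]$, or its quotient
by $(p,s)\mapsto(\tau p,-s)$ for a free isometric involution $\tau$ of $T$.
So the theorem is clear if $M$ is an interval bundle, and we assume that it is
not.
We make all gluing maps affine by (d).
By minimality and the hypothesis on $M$, no component is a product
$T\times[-1,1]$, and no two twisted interval bundles are adjacent.
Attaching a twisted interval bundle amounts to gluing the adjacent boundary
surface to itself by the involution.
Therefore
\[ M=N/\tau, \]
where $N$ is the disjoint union of the components other than interval bundles,
and $\tau$ is a free affine involution of a union $\Si$ of components of
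$\D N$.
Moreover:
\begin{equation}
\label{transverse}
\hbox{$\tau$ never maps a fiber direction to a fiber direction.}
\end{equation}
Otherwise the Seifert fibration would extend across a splitting surface over
the adjacent component, which may be a twisted interval bundle, and that
surface could be omitted.

\subsection{Closed forms on Seifert components}
\label{Seifert}

Let $X$ be a Seifert component of $N$.
An {\em odd} 1-form is a 1-form which depends on the local choice of $V$ and
changes sign with it.
An example is $dz$.
If $\al$ is odd, then $\al(V)$ and $\al^2$ are globally defined.
When the fibers are oriented, odd forms are just ordinary forms.

\begin{dfn}
An odd 1-form $\al$ on $X$ is {\bf admissible} if it is closed, it is constant
on the collars, and $\al(V)$ is a positive constant.
\end{dfn}

\begin{lem}
\label{forms}
Let $A\neq\D X$ be a, possibly empty, union of components of $\D X$, and let
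$a>0$.
Every parallel odd 1-form $\al_A$ on $A$ with $\al_A(V)=a$ extends to an
admissible form $\al$ with $\al(V)=a$.
\end{lem}

\proof
Deck transformations multiply $V$ by a sign.
Those which act trivially on $\H^2$ act freely on $\R$, hence by translations,
so the sign defines a character $\si$ of $\Ga$.
By Selberg's lemma, $\Ga$ has a torsion-free orientation preserving normal
subgroup $\Ga_0\subset\ker\si$ of finite index.
Let $F$ be the surface $\H^2/\Ga_0$ truncated at $t=3$, and let $G=\Ga/\Ga_0$.
A 1-form $\beta$ on $F$ with $k^*\beta=\si(k)\beta$ for all $k\in G$ defines an
odd form on $X$ which vanishes on $V$.

The form $\al_A-a\,dz$ vanishes on $V$.
It thus prescribes a constant multiple of $dx$ on each collar of $F$ over $A$,
and these multiples obey the same transformation rule.
The boundary circles over $A$ do not exhaust $\D F$, so they are linearly
independent in $H_1(F,\R)$.
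Hence some closed 1-form $\beta_0$ on $F$ has the prescribed periods along
them.
After subtracting an exact form, $\beta_0$ is a constant multiple of $dx$ on
every collar, and over $A$ it is the prescribed one.
The average
\[ \beta=\frac1{|G|}\sum_{k\in G}\si(k)\,k^*\beta_0 \]
has the same properties and satisfies $k^*\beta=\si(k)\beta$.
Put $\al=a\,dz+\beta$.
$\Box$

\subsection{Adding a flat metric to a collapsed cusp}
\label{cusps}

A parallel Riemannian metric $h$ on $\D N$ is called {\em admissible} if every
Seifert component $X$ has an admissible form $\al$ with $h(V,\cdot)=\al$ on
$\D X$.
There is no condition on the atoroidal components.

\begin{prop}[Extension of boundary metrics]
\label{extension}
Let $h$ be an admissible metric on $\D N$.
For all small $\eps>0$, there is a smooth nonpositively curved metric $g$ on
$N$ which equals $dt^2+\eps h$ near $\D N$.
\end{prop}

\proof
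Fix a smooth convex non-increasing function $\psi$ on $[0,3]$ which equals
$e^{-t}$ on $[0,1]$ and vanishes near $3$.
There is room for this, because the tangent to $e^{-t}$ at $t=1$ reaches zero at
$t=2$.
Let $Q$ be the tensor obtained from $Q_0$ by writing $\psi^2$ for $e^{-2t}$ in
(\ref{cusp}).
Fix also a smooth function $\phi(t)$ which is $0$ near $0$ and $1$ on $[1,3]$,
and extend it by zero from the collars to $N$.
Put $P=\al^2/\al(V)$ on the Seifert components and $P=0$ on the atoroidal ones.
The metric is
\begin{equation}
\label{metric}
g=Q+\eps\bigl(\phi\,h+(1-\phi)P\bigr).
\end{equation}
It is smooth and has the required form near $\D N$.
We check that it is positive definite and nonpositively curved.

{\em On $T\times[1,3]$} we have $g=dt^2+\psi^2q+\eps h$.
In local affine coordinates $\xi,\eta$ on $T$ which are orthonormal for $\eps h$
and diagonalise $q$, this reads
\[ g=dt^2+u^2d\xi^2+v^2d\eta^2,\qquad
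u=\sqrt{1+\lambda\psi^2},\quad v=\sqrt{1+\mu\psi^2}, \]
with constants $\lambda,\mu\geq0$.
The function $s\mapsto\sqrt{1+\lambda s^2}$ is convex and non-decreasing for
$s\geq0$.
So $u$, and likewise $v$, is convex and non-increasing in $t$.
The curvature operator of such a doubly warped product has the eigenvalues
\[ -\frac{u''}{u},\qquad-\frac{v''}{v},\qquad-\frac{u'v'}{uv}, \]
and all three are nonpositive.

{\em On the rest of an atoroidal component}, $Q$ is the hyperbolic metric.
This region has compact closure, so $g$ is a negatively curved metric there for
small $\eps$.

{\em On the rest of a Seifert component}, we use that the parallel form $h-P$
on $T$ has $V$ in its kernel.
It therefore equals $c\,dx^2$ with a constant $c$ depending on $T$, and
\[ g=(Q_0+\eps c\,\phi\,dx^2)+\eps P. \]
The first summand is the pull-back of a metric on a region in $\H^2$.
This metric is hyperbolic off the collars and equals
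$dt^2+(e^{-2t}+\eps c\,\phi)\,dx^2$ for $0\leq t\leq1$, so it is negatively
curved for small $\eps$.
Since $\al$ is closed and $\al(V)$ is a positive constant, the second summand
is locally $dw^2$ for a function $w$ with $dw(V)\neq0$.
Using $w$ as a coordinate in place of $z$, we see that $g$ is locally the
product of a negatively curved surface and a line.
$\Box$

\section{Existence results}
\label{existence}

\subsection{Matching the boundary metrics}

\begin{lem}
\label{matching}
There is an admissible metric $h$ on $\D N$ with $\tau^*h=h$ on $\Si$.
\end{lem}

\proof
For each Seifert component, count the least number of splitting surfaces which
one must cross to reach $\D M$ or to enter an atoroidal component.
By the hypothesis on $M$ this number is finite.
List the Seifert components as $X_1,\dots,X_n$ so that it does not increase.
Then each $X_i$ has a boundary surface which is not glued to any of
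$X_1,\dots,X_i$.

We choose admissible forms $\al_i$ on $X_i$ in this order, and write
$a_i=\al_i(V)$.
Let $T\subset\D X_i$ be glued to $X_j$ with $j\leq i$, and let $V'$ be the
pull-back by $\tau$ of the fiber field of $X_j$.
By (\ref{transverse}), $V$ and $V'$ form a local parallel frame on $T$.
Define $h$ on $T$ by its matrix in this frame:
\begin{equation}
\label{gram}
\begin{pmatrix} a_i & s\\ s & a_j\end{pmatrix},
\qquad
s=\begin{cases}(\tau^*\al_j)(V)&\hbox{if $j<i$,}\\ 0&\hbox{if $j=i$.}\end{cases}
\end{equation}
The entry $s$ changes sign with $V$ and with $V'$, so $h$ is well defined and
parallel.
As $s$ does not depend on $a_i$, we can choose $a_i>0$ so large that these
finitely many matrices are positive definite.
The surfaces $T$ in question do not exhaust $\D X_i$.
So Lemma \ref{forms} extends the forms $h(V,\cdot)$ on them to an admissible
form $\al_i$.

If $j<i$, we transport $h$ from $T$ to $\tau(T)$.
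The second row of (\ref{gram}) says that $h(V',\cdot)=\tau^*\al_j$, which is the
admissibility condition on $\tau(T)$.
If $j=i$, then $h$ is already defined on $\tau(T)$, which may equal $T$.
It is $\tau$-invariant because $\tau$ exchanges $\pm V$ and $\pm V'$.

After the last step, $h$ is defined wherever two Seifert sides meet.
On every other boundary surface of $X_i$ we put $h=\al_i^2/a_i+q$.
This is positive definite and satisfies $h(V,\cdot)=\al_i$.
If the surface is glued to an atoroidal component, we transport $h$ by $\tau$.
The surfaces which remain have only atoroidal sides.
We take $h=q+\tau^*q$ on those in $\Si$ and $h=q$ on those in $\D M$.
$\Box$

\subsection{Haken manifolds with boundary or atoroidal components}

\begin{thm}[Leeb]
\label{main}
Let $M$ be a Haken manifold with $\chi(\D M)=0$.
If $\D M\neq\emptyset$, or if the canonical decomposition of $M$ has an
atoroidal component, then $M$ carries a smooth metric of nonpositive sectional
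curvature which is a flat product near the boundary.
\par\noindent
{\bf Addendum.}
Suppose that $M$ is not the product of a surface and an interval.
On each component $T_i$ of $\D M$, let $\ga_i$ be a homotopically non-trivial
simple loop which is not homotopic in $T_i$ to a Seifert fiber, and let
$l_i>0$.
Then one can arrange that each $\ga_i$ is a geodesic of length $l_i$.
\end{thm}

Products have to be excluded from the Addendum, as they tacitly are in
\cite{Leeb}, because homotopic closed geodesics at the two ends have equal
length.

\proof
Interval bundles were dealt with in section \ref{reduction}.
Otherwise, apply Proposition \ref{extension} to the metric $h$ of Lemma
\ref{matching}.
Near $\D N$ the metric $g$ is the flat product $dt^2+\eps h$, and $\tau$ is a
free isometric involution of $(\Si,h)$.
So $g$ descends to a smooth nonpositively curved metric on $M=N/\tau$.

For the Addendum, we may assume by (d) that the $\ga_i$ are geodesics of the
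flat surfaces $T_i$, affinely parametrised by $[0,1]$.
A twisted interval bundle has connected boundary, and it suffices to rescale.
In the other cases $q(\dot\ga_i,\dot\ga_i)>0$, because $\ga_i$ is not a fiber.
Adding $c_iq$ with $c_i\geq0$ to $h$ on $T_i$ keeps $h$ admissible, because
$q(V,\cdot)=0$.
For large $L$ we can thus achieve $h(\dot\ga_i,\dot\ga_i)=L\,l_i^2$ for all $i$.
The metric $g/(\eps L)$ is then as required.
$\Box$

\section{Closed graph-manifolds}
\label{closed}

For a closed graph-manifold, the last component in the proof of Lemma
\ref{matching} has no free boundary surface, and the theorem can fail.
We recall the examples of \cite[section 4.1]{Leeb}.
The argument by translation lengths is a known one, compare
\cite{KapovichLeeb}.

Let $F_0,\dots,F_m$, $m\geq1$, be compact orientable surfaces of positive
genus, the first and last with one boundary circle and the others with two.
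Orient these circles so that the two circles of one surface are homologous, and
denote each of them by $b$.
Let $f_i$ be the fiber of $X_i=F_i\times S^1$.
Glue $X_i$ to $X_{i+1}$ along a torus $T_i$ so that $b$ is matched with $b$ and
$f_{i+1}=f_i+b$.

\begin{ex}[Leeb]
The resulting closed manifold has no metric of nonpositive curvature.
\end{ex}

\proof
Suppose that it has one.
By the Flat Torus Theorem \cite[II.7.1]{BH}, $\pi_1(T_i)$ acts as a lattice of
translations on a flat plane in the universal cover, and so inherits a scalar
product $h_i$.
The union of the axes of $f_i$ splits as $Y\times\R$, and $\pi_1(X_i)$, which
centralises $f_i$, acts on the factor $\R$ by translations \cite[II.6.8]{BH}.
Multiplying the amount of translation by that of $f_i$ gives a homomorphism
$\al_i:\pi_1(X_i)\to\R$.
The flat plane of $T_i$ is a union of axes of $f_i$, and also of axes of
$f_{i+1}$.
Hence $\al_i=h_i(f_i,\cdot)$ and $\al_{i+1}=h_i(f_{i+1},\cdot)$ on
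$\pi_1(T_i)$, and
\[ \al_{i+1}(b)-\al_i(b)=h_i(b,b)>0 . \]
But $\al_0(b)=\al_m(b)=0$, since $b$ bounds in $X_0$ and in $X_m$.
$\Box$

\end{document}
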